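\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[shortlabels]{enumitem}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\Bry}{M^3_{\rm Bry}}
\newcommand{\Per}{M^3_{\rm Per}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Dimension Reduction for Four-Dimensional Steady Solitons\\ without Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
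\maketitle

\begin{abstract}
We study four-dimensional noncollapsed steady gradient Ricci solitons with bounded curvature of arbitrary sign. If the potential function is proper, we prove that the scalar curvature tends to zero and that the soliton dimension reduces at infinity. For a general potential, dimension reduction holds exactly when the negative part of the Ricci curvature tends to zero at infinity. We also list the possible reductions. In dimension four, these results remove the hypothesis $\sec\ge0$ from the theorems of Chan, Ma and Zhang \cite{CMZ23}.
\end{abstract}

\tableofcontents

\section{Introduction}

Steady solitons are the basic models for type-II singularities of the Ricci flow. Three-dimensional singularity models are nonnegatively curved, but four-dimensional ones need not be. For applications in dimension four, their geometry at infinity must therefore be understood without a sign condition.

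A \textbf{steady soliton} $(M^n,g,f)$ is a complete connected Riemannian manifold with a function $f$ such that $\Ric=\nabla^2f$. We exclude Ricci-flat metrics and scale so that
\[
R+|\nabla f|^2=1.
\]
The canonical Ricci flow is $g_t=\Phi_t^*g$, where $\Phi_t$ is the flow of $-\nabla f$. The soliton is \textbf{noncollapsed} if the pointed Nash entropy of this flow satisfies $\mu_\infty:=\inf_{\tau>0}\mathcal N_{o,0}(\tau)>-\infty$. We call $f$ \textbf{proper} if its sublevel sets are compact.

The soliton \textbf{dimension reduces at infinity} if every sequence $x_i\to\infty$ has a subsequence along which, with $r_i^{-2}=R(x_i)$,
\begin{equation}\label{eq:red}
(M,r_i^{-2}g_{r_i^2t},x_i)\longrightarrow (N^{n-1}\times\IR,\bar g_t+du^2,(\bar x,0))
\end{equation}
smoothly over $(-\infty,0]$, for a complete ancient flow $(N,\bar g_t)$. Any $N$ arising as in \eqref{eq:red} is a \textbf{reduction}. Chow, Deng and Ma posed the following problem \cite[Conjecture 1.14]{CDM22}.

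\begin{Conjecture}\label{conj}
Non-Ricci-flat four-dimensional steady soliton singularity models dimension reduce at infinity.
\end{Conjecture}

Such models are noncollapsed and have bounded curvature \cite{Per02,CFSZ20}. Chow, Deng and Ma proved the conjecture when $\Ric\ge0$ outside a compact set and $R\to0$ at infinity. Without the decay, they obtained a splitting along \emph{some} sequence \cite[Theorems 1.8, 1.11]{CDM22}. Chan, Ma and Zhang \cite[Theorem 1.2]{CMZ23} obtained a splitting along every sequence, in all dimensions, when $\sec\ge0$. Zhao and Zhu \cite{ZZ23,ZZ24} treated curvature that is nonnegative outside a compact set. Four-dimensional noncollapsed steady solitons with $\sec\ge0$ have now been classified through work of Fang \cite{Fan26a,Fan26b} and Deng \cite{Den26}; see also \cite{HS26,HHS26}. That class omits, for example, Appleton's solitons \cite{App17}.

Our main theorem assumes nothing about the sign of the sectional curvature.

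\begin{Theorem}\label{thm:main}
Let $(M^4,g,f)$ be a non-Ricci-flat noncollapsed steady soliton with bounded curvature.
\begin{enumerate}[(a)]
\item If $f$ is proper, then $R\to0$ at infinity and the soliton dimension reduces at infinity.
\item For arbitrary $f$, the soliton dimension reduces at infinity if and only if
\begin{equation}\label{eq:cond}
\liminf_{x\to\infty}\lambda_{\min}(\Ric)(x)\ge0.
\end{equation}
\end{enumerate}
\end{Theorem}

Condition \eqref{eq:cond} involves no rate and no normalization by $R$. In particular, either one of the two hypotheses of \cite{CDM22} suffices alone.

The next result contains \cite[Theorem 1.3]{CMZ23}, which assumed $\sec\ge0$ and $\Ric>0$. We write $\Bry$ for the Bryant soliton and $\Per$ for Perelman's compact ancient solution.

\begin{Theorem}\label{thm:list}
Let $(M^4,g,f)$ be a non-Ricci-flat noncollapsed steady soliton with bounded curvature. Every sequence with $R(x_i)\to0$ has a subsequence satisfying \eqref{eq:red}. Every reduction is one of
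\[
\IS^3/\Gamma,\qquad \IS^2\times\IR,\qquad (\IS^2\times\IR)/\mathbb Z_2,\qquad \Bry .
\]
If the tangent flow at infinity is $\IS^2\times\IR^2$, only $\IS^2\times\IR$ and $\Bry$ can occur.
\end{Theorem}

Theorem \ref{thm:main}(b) rests on the following rigidity statement. It was known when $\sec\ge0$ \cite{Den26}.

\begin{Theorem}[{= Theorem \ref{thm:split}}]\label{thm:rigid}
Let $(M^4,g,f)$ be a non-Ricci-flat noncollapsed steady soliton with bounded curvature and $\Ric\ge0$. Then either $R\to0$ at infinity, or $(M,g)$ is isometric to $\Bry\times\IR$ up to scaling.
\end{Theorem}

\noindent\textbf{Remark.} \emph{We make no claim for $n\ge5$, and we do not prove Conjecture \ref{conj} in full. A counterexample would have a non-proper potential, the asymptotics of Proposition \ref{prop:growth}, and a Ricci eigenvalue below a fixed negative number along a sequence going to infinity.}
\medskip

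The argument of \cite{CMZ23} finds a line in the limit by triangle comparison, which is unavailable here. We instead study the function $1/R$ on necks, where to leading order it is either linear or quadratic along the axis. One quadratic neck forces the linear term to be large on all distant flow lines of $\nabla f$, and this gives $R\to0$. If $R$ does not decay, the slope of $1/R$ has a limit. This determines $f$ well enough to show that $f$ is not proper and, when $\Ric\ge0$, to produce a line.

The linear/quadratic alternative goes back to Merle and Zaag \cite{MeZ98}. Bamler and Lai \cite{BL26} established it for asymptotically cylindrical ancient Ricci flows. In the linear case they proved exponential Bryant asymptotics, which are sharper than the curvature estimates of Section \ref{sec:growth}, and rigidity when $\Rm\ge0$. We give a separate gauge-free argument, because we must compare different base points and allow the quotient $\IS^2\times_{\mathbb Z_2}\IR$. The comparison of flow lines is modeled on the isolation of nondegenerate singularities of mean curvature flow \cite{SX22}. The limiting slope is an analogue of the fine neck constant of \cite{CHH22}.

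\section{Preliminaries}

\noindent\textbf{Background assumptions:} From now on, $(M^4,g,f)$ is a non-Ricci-flat noncollapsed steady soliton with bounded curvature. Constants $c,C>0$ may depend on it.
\medskip

Under these assumptions $R>0$ \cite{Che09}, and $M$ has one end \cite{MW11}. The Nash entropy is at least $\mu_\infty$ at all points and scales \cite{MZ21}, and this bound passes to limits \cite[Theorem 2.10]{Bam20c}. There is $\kappa>0$ such that $|B(x,s)|\ge\kappa s^4$ whenever $R\le s^{-2}$ on $B(x,s)$ \cite{CMZ21a}.

We use the notation
\[
v=\frac1R,\qquad r=\sqrt v,\qquad F=\frac{2|{\Ric}|^2}{R^2}-1,\qquad L=\Delta+\nabla_{\nabla f},\qquad \Psi_\tau=\Phi_{-\tau}.
\]
The points $\Psi_\tau y$ with $\tau\ge0$ are said to lie \emph{above} $y$. Let $\Box=\nabla_t-\Delta$, where $\nabla_t$ is Uhlenbeck's time derivative. On tensors built from $g$ and $f$ we have $\Box=-L$. The standard identities give $Lf=1$, $LR=-2|{\Ric}|^2$, $L\nabla\varphi=\nabla L\varphi$ for functions $\varphi$, and
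\begin{equation}\label{eq:Lv}
Lv=1+F+2|\nabla v|^2/v .
\end{equation}
For a time-dependent vector field $X$,
\begin{equation}\label{eq:comm}
\Box\nabla X=\nabla\Box X+2\Rm(\nabla X),\qquad \Rm(H)_{ij}:=R_{iklj}H_{kl}.
\end{equation}

\begin{Theorem}[{\cite{Bre20,BDS21}}]\label{thm:3d}
Up to scaling, the universal cover of a three-dimensional $\kappa$-solution is $\IS^3$, $\Per$, $\IS^2\times\IR$ or $\Bry$.
\end{Theorem}

The noncollapsed quotients of $\IS^2\times\IR$ have order at most two. The following compactness theorem is proved in the appendix.

\begin{Theorem}\label{thm:cpt}
\begin{enumerate}[(a)]
\item $|\nabla^k\Rm|\le C_kR^{1+k/2}$ for all $k\ge0$. In particular, $|\nabla r|+|\partial_tv|\le C$.
\item If $R(x_i)\to0$, then a subsequence satisfies \eqref{eq:red} for a $\kappa$-solution $N$. The convergence holds on the maximal time interval of $N$, and $(f-f(x_i))/r_i\to u$.
\end{enumerate}
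\end{Theorem}

\begin{Lemma}\label{lem:dense}
For each $\eps>0$, every point of $M$ is within distance $C(\eps)$ of $\{R<\eps\}$.
\end{Lemma}
\begin{proof}
Otherwise an unscaled pointed limit is a steady soliton with $R\ge\eps$. Since $LR\le-R^2/2$, this contradicts the Omori--Yau principle.
\end{proof}

On a three-dimensional $\kappa$-solution the Ricci eigenvalues lie in $[0,R/2]$. Hence $F\le0$, and $F$ vanishes at a point only if the solution is covered by the cylinder.

\begin{Definition}
Let $U_\eta=\{R<\eta,\ |F|<\eta\}$. A sequence $y_i$ is a \emph{neck sequence} if $R(y_i)\to0$ and $F(y_i)\to0$.
\end{Definition}

Given a neck sequence, we rescale by $r_i=r(y_i)$, place $y_i$ at time $-1$, and pull back by local diffeomorphisms. A subsequence then converges for $t<0$ to
\[
\mathcal C=(\IS^2\times\IR^2,\ 2|t|g_{\IS^2}+dz^2+du^2),
\]
on which $v=|t|$. The base point has $z=u=0$, and $Y:=r_i\nabla_gf$ converges to $\partial_u$.

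The next lemma is a form of neck stability; compare \cite[Theorem 6.1]{KL17}.

\begin{Lemma}\label{lem:stab}
For every small $\eps>0$ there is $\eta>0$ such that the following hold for $y,w\in U_\eta$.
\begin{enumerate}[(a)]
\item For all $\tau\ge0$, we have $\Psi_\tau y\in U_\eps$ and $\frac12\le\frac{d}{d\tau}v(\Psi_\tau y)\le2$.
\item If $\tau_i\to\infty$, then $\Psi_{\tau_i}y$ is a neck sequence.
\item $\limsup_{\tau\to\infty}d(\Psi_\tau y,\Psi_\tau w)/r(\Psi_\tau w)\le C_0$, with $C_0$ independent of $y,w$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $\eps<1/3$ so small that $\frac12\le\langle\nabla f,\nabla v\rangle\le2$ on $\overline{U_\eps}$. Suppose that the flow line from $y_i$ to $y_i'=\Psi_{\tau_i}y_i$ stays in $\overline{U_\eps}$. Suppose also that either $y_i$ is a neck sequence, or $y_i=y$ and $\tau_i\to\infty$. We show that $y_i'$ is a neck sequence. This gives (a), by considering first exit points, and then (b).

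In both cases $R(y_i')\to0$. Let $N$ be a reduction along $y_i'$, with final time $T$, and let $t_*=\lim\tau_i/v(y_i')\le2$. If $t_*<T$, then $R(y_i)/R(y_i')$ is bounded. So we are in the first case, and $F$ vanishes somewhere on $N$. If $T\le t_*$, then $N$ is not $\Bry$, and $|F|\le\eps$ on a worldline up to time $T$. Compact $\kappa$-solutions become round, so that $F\to-1/3$ on them. Either way, $N$ is covered by the cylinder.

For (c), note that $|{\Rm}|\le C/\tau$ on the balls of radius $c\sqrt\tau$ about both points. By \cite[Lemma 8.3(b)]{Per02}, their distance grows at rate at most $C/\sqrt\tau$.
\end{proof}

\section{Linearization at Necks}

We measure the deviation from the cylinder by the scale-invariant functions
\[
p=|\nabla v|/r,\qquad q=|\Delta v|.
\]
Given a neck sequence and $\delta_i\to0$, we write $T=O(\delta^k)$ if $\delta_i^{-k}T$, computed in the rescaled flows, is bounded in $C^\infty_{\rm loc}(\mathcal C\times(-\infty,-1])$. This section proves the following.

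\begin{Proposition}\label{prop:mode}
Let $y_i$ be a neck sequence and $\delta_i=(p+q)(y_i)$. Along a subsequence, $\nabla\Rm=O(\delta)$ and
\begin{equation}\label{eq:mode}
\delta_i^{-1}\nabla v\to(az+b_1)\partial_z+b_2\partial_u,\qquad \delta_i^{-1}F\to2a,
\end{equation}
for constants $a$ and $b=(b_1,b_2)$ with $|a|+|b|=1$.
\end{Proposition}

\subsection{Structure equations}

For small $\eta$, the lowest eigenvalue of $S=\Ric+R\,df\otimes df$ is simple on $U_\eta$. Let $e$ be a unit eigenvector; along a neck sequence we choose its sign so that $e\to\partial_z$. Let $P$ be the orthogonal projection onto $\{e,\nabla f\}^\perp$. Set
\[
A=\nabla e,\qquad h=\tr(PA),\qquad A^\circ=A-\tfrac h2P,\qquad E=\Ric-\tfrac R2P .
\]
Let $\Rm_P$ be the cylindrical curvature tensor with Ricci tensor $\frac R2P$, and put
\[
\mathcal RH=2\Rm_P(H)=R\big(\tr(PH)P-PH^TP\big).
\]

\begin{Lemma}\label{lem:struct}
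Suppose that $\delta_i\to0$ and that $\delta_i^{-1}|\nabla\Rm|$ is locally bounded along a neck sequence. Then $\nabla\Rm$, $r_i^{-1}$, $A$, $\nabla P$, $E$ and $F$ are $O(\delta)$. Modulo $O(\delta^2)$,
\begin{gather}
\langle e,Y\rangle\equiv0,\qquad E\equiv-\tfrac{RF}2\big(e\otimes e-\tfrac12P\big)+\ell_1(\nabla A^\circ),\qquad \Rm\equiv\Rm_P+\ell_2(E),\label{eq:alg}\\
h\equiv e(v)/v+2v(\Div E)(e),\qquad Y(v)\equiv r_i^{-1},\label{eq:bianchi}\\
\Box F\equiv0,\quad \Box\nabla v\equiv-\nabla F,\quad \Box\nabla^2v\equiv\mathcal R\nabla^2v-\nabla^2F,\quad \Box A\equiv\mathcal RA,\quad \Box A^\circ\equiv\mathcal RA^\circ .\label{eq:evol}
\end{gather}
Here $\ell_1,\ell_2$ are linear maps with coefficients built from $g,e,Y$.
\end{Lemma}
\begin{proof}
Since $\Box\nabla\Rm=\Rm*\nabla\Rm$, interior estimates give $\nabla\Rm=O(\delta)$. By self-similarity,
\begin{equation}\label{eq:self}
\nabla_YT=-r_i^{-1}\nabla_tT
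\end{equation}
for tensors built from $g$ and $f$. Taking $T=v$ gives $r_i^{-1}=O(\delta)$.

We have $\nabla Y=r_i^{-1}\Ric$, $\Box Y=0$ and $|Y|^2\equiv1$. The Ricci identity then gives $\Rm(\cdot,\cdot)Y\equiv0$. So, modulo $O(\delta^2)$, $\Rm$ is a curvature tensor on the three-dimensional space $Y^\perp$. To this order it is a linear function of $\Ric$, and $\Rm(\Ric)$ is a polynomial in $\Ric$ on $Y^\perp$.

Now $S=\Ric+R\,Y\otimes Y$ satisfies $\nabla S=O(\delta)$ and $SY\equiv RY$. Hence $A$ and $\nabla P$ are $O(\delta)$, $\langle e,Y\rangle\equiv0$, and $\Ric(e)\equiv\lambda e$, where $\lambda=\Ric(e,e)$. Moreover,
\[
\Box S\equiv2\Rm(\Ric)+2|{\Ric}|^2\,Y\otimes Y
\]
maps $e$ to a multiple of $e$, modulo $O(\delta^2)$. Differentiating the eigenvector equation gives $\Box e\equiv0$, and so $\Box P\equiv0$.

By the Ricci identity, $\Rm(X,W)e=(\nabla_XA)(W)-(\nabla_WA)(X)$. Thus $\Rm(\cdot,e)e=O(\delta)$, and its trace-free part on the image of $P$ is congruent to a linear expression in $\nabla A^\circ$. In dimension three this is also the trace-free part of $\Ric$ on that plane. The Ricci eigenvalues on $Y^\perp$ are therefore $\lambda=O(\delta)$ and $\frac12(R-\lambda)\pm O(\delta)$. This gives $F\equiv-2\lambda/R$ and \eqref{eq:alg}.

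The first formula in \eqref{eq:bianchi} is the $e$-component of $\Div\Ric=\frac12dR$. The second follows from \eqref{eq:self} and \eqref{eq:Lv}. Finally, $\Box\lambda\equiv2\Rm(\Ric)(e,e)\equiv R\lambda$ and $\Box R=R^2+O(\delta)$, so $\Box F\equiv0$. The other equations in \eqref{eq:evol} follow from \eqref{eq:Lv} and \eqref{eq:comm}.
\end{proof}

By \eqref{eq:self}, all normalized limits taken below are independent of $u$.

\begin{Lemma}\label{lem:liou}
Let $H$ be a $2$-tensor on $\mathcal C\times(-\infty,-1]$, independent of $u$, with
\[
\Box H=\mathcal RH,\qquad |H|\le C|t|^{-1/4}\exp\big(\Lambda|z|/\sqrt{|t|}\big).
\]
If its antisymmetric part integrates to zero over each sphere, then $H=\frac{az+b_1}{2|t|}P$ for constants $a,b_1$.
\end{Lemma}
\begin{proof}
Use the heat kernel representation from a time $t_0\to-\infty$. The exponential weight has bounded integral against the kernel. Hence a nonnegative subsolution obeying the stated bound vanishes. This applies to the norm of the components of $H$ with a flat index, on which $\mathcal R=0$. It also applies to the norm of the symmetric trace-free spherical part, on which $\mathcal R=-R$.

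On $P$ and on the area form, $\mathcal R=R=1/|t|$. So $|t|$ times either coefficient is a caloric function $\varphi$ of growth $|t|^{3/4}$. Its component in the spherical harmonics of degree $k$ acquires the factor $(t/t_0)^{k(k+1)/2}$, and therefore vanishes if $k\ge1$. By interior estimates, the caloric function $\partial_z^2\varphi$ obeys the stated bound, so it vanishes too. Thus $\varphi$ is affine in $z$ and independent of $t$. The integral condition removes the area form.
\end{proof}

\subsection{The leading mode}

\begin{proof}[Proof of Proposition \ref{prop:mode}]
The function $D=r^3|\nabla\Rm|$ is bounded on $M$. For a constant $\Lambda$ fixed below, define
\[
\theta(y)=\sup_{\tau\ge0,\ x\in M}D(x)\Big(\frac{v(y)}{v(\Psi_\tau y)}\Big)^{1/4}\exp\Big(-\Lambda\frac{d(x,\Psi_\tau y)}{r(\Psi_\tau y)}\Big).
\]
Choose $x_i$ and $w_i=\Psi_{\tau_i}y_i$ realizing at least half of $\theta(y_i)$, and put $d_i=d(x_i,w_i)/r(w_i)$. By Lemma \ref{lem:stab}, $w_i$ is a neck sequence.

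\medskip\noindent\textbf{Claim 1:} If $\Lambda$ is large, then $d_i$ is bounded. Consequently $D(x_i)\to0$ and $\theta(y_i)\to0$.

\begin{proof}[Proof of Claim 1]
Rescale so that $r(w_i)=1$. For all $x$ and $\tau\ge0$,
\begin{equation}\label{eq:nearmax}
D(x)\le2D(x_i)\,v(\Psi_\tau w_i)^{1/4}\exp\Big(\Lambda\frac{d(x,\Psi_\tau w_i)}{r(\Psi_\tau w_i)}-\Lambda d_i\Big).
\end{equation}
On a minimal geodesic from $w_i$ to $x_i$, this gives $|\nabla r|\le CD\le C_1\exp(-\Lambda d(\cdot,x_i))$, with $C_1$ independent of $\Lambda$. Take $\Lambda=2C_1$. Then $\frac12\le r(x_i)\le\frac32$. So the curvature is bounded on backward parabolic neighborhoods of $x_i$ and $w_i$ of a fixed size $c$.

For $x\in B(x_i,c)$ and $0\le\tau\le c$, \cite[Lemma 8.3(b)]{Per02} gives $d(\Psi_\tau x,\Psi_\tau w_i)\le d_i+C$. Also $r(\Psi_\tau w_i)^2\ge1+\tau/2$. By \eqref{eq:nearmax},
\[
|\nabla\Rm|(x,-\tau)\le C\exp(-\Lambda d_i\tau/8)\,|\nabla\Rm|(x_i,0).
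\]
Interior estimates for $\Box\nabla\Rm=\Rm*\nabla\Rm$ now bound the time derivative of $\nabla\Rm$ near $(x_i,0)$ by $C|\nabla\Rm|(x_i,0)$. Hence $|\nabla\Rm|(x_i,-\tau_0)\ge\frac12|\nabla\Rm|(x_i,0)$ for a fixed $\tau_0>0$. This bounds $d_i$.
\end{proof}

\noindent\textbf{Claim 2:} Let $y_i'$ be any neck sequence, and let $\theta(y_i')\le\vartheta_i\to0$. Along a subsequence, \eqref{eq:mode} holds with $\vartheta_i$ in place of $\delta_i$ and with $|a|+|b|\le C$. Moreover,
\begin{equation}\label{eq:Dlim}
\lim\vartheta_i^{-1}D\le C(|az|+|b|)/\sqrt{|t|}.
\end{equation}
The constant $C$ does not depend on the sequence.

\begin{proof}[Proof of Claim 2]
The definition of $\theta$ gives $\limsup\vartheta_i^{-1}D\le C|t|^{1/4}\exp(\Lambda|z|/\sqrt{|t|})$. So Lemma \ref{lem:struct} applies. The antisymmetric part of $A$ is an exact form. By Lemma \ref{lem:liou},
\[
\vartheta_i^{-1}A\to\frac{az+b_1}{2|t|}P .
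\]
Since $\lambda=\Div(\nabla_ee)-e(\Div e)-\tr A^2$, we get $\lambda/\vartheta_i\to-a/|t|$ and $F/\vartheta_i\to2a$. By \eqref{eq:alg}, $E/\vartheta_i$ has a parallel limit. Put $b_2=\lim(r_i\vartheta_i)^{-1}$. The limit of $dv/\vartheta_i$ is closed, so \eqref{eq:bianchi} gives
\[
\vartheta_i^{-1}dv\to(az+b_1)dz+b_2du+dW,
\]
where $W(\cdot,t)$ is a function on $\IS^2$ with mean zero. By \eqref{eq:evol}, $W$ is caloric. As $|W|\le C|t|^{5/4}$, it is $|t|$ times a first spherical harmonic.

We show that $W=0$, working at $t=-1$ on the product of $\IS^2$ with a disk. There $de^\flat=O(\vartheta)$ and the first cohomology vanishes. Hence $e^\flat=d\zeta_i+O(\vartheta)$ for some functions $\zeta_i$. The joint level set $\Sigma_i$ of $\zeta_i$ and $f$ through $y_i'$ converges smoothly to the round sphere. Its second fundamental form is $O(\vartheta)$, and its tangent planes are $O(\vartheta)$-close to the image of $P$. By the Gauss equation, its curvature is $K_i=R/2-\lambda+O(\vartheta^2)$. So $dK_i/\vartheta_i\to-\frac12dW$.

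The conformal vector fields of $\Sigma_i$ form the kernel of an elliptic operator, and this kernel always has dimension six. We may therefore choose conformal fields $Z_i\to\nabla W$. The Kazdan--Warner identity $\int_{\Sigma_i}Z_i(K_i)=0$ \cite{BE87} then yields $\int|\nabla W|^2=0$.

Finally, by \eqref{eq:alg}, the limit of $\nabla\Rm/\vartheta_i$ equals that of $\nabla\Rm_P/\vartheta_i$. The latter is linear in the limits of $\nabla v/\vartheta_i$, $A/\vartheta_i$ and $\nabla Y/\vartheta_i$. This proves \eqref{eq:Dlim}.
\end{proof}

\noindent\textbf{Claim 3:} The ratio $v(w_i)/v(y_i)$ is bounded.

\begin{proof}[Proof of Claim 3]
Suppose not, and fix $B>1$. Take $y_i'$ on the flow line between $y_i$ and $w_i$ with $v(w_i)=Bv(y_i')$. Put $\vartheta_i=\theta(y_i)(v(y_i')/v(y_i))^{1/4}$. Then $\theta(y_i')\le\vartheta_i$ and $D(x_i)\ge\frac12B^{1/4}\vartheta_i$; in particular $\vartheta_i\to0$. In the limit based at $y_i'$, the point $x_i$ appears at time $-B$ with $|z|\le C\sqrt B$. By \eqref{eq:Dlim}, $B^{1/4}\le C$. This fails for large $B$.
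\end{proof}

Apply Claim 2 to $y_i$ with $\vartheta_i=\theta(y_i)$. By Claims 1 and 3, the limit in \eqref{eq:Dlim} is not identically zero. So $(p+q)(y_i)/\theta(y_i)\to|a|+|b|>0$, and the proposition follows by renormalizing.
\end{proof}

By Proposition \ref{prop:mode} and a contradiction argument, there is $\eta_1>0$ with the following property. If $y\in U_{\eta_1}$, and $y'$ lies above $y$ with $k=r(y')/r(y)\le4$, then
\begin{equation}\label{eq:rec}
\Big|p(y')-\frac{p(y)}k\Big|+|q(y')-q(y)|\le\frac{(p+q)(y)}{100},\qquad |F(y)|\le3(p+q)(y).
\end{equation}
Let $\eta_0$ correspond to $\eps=\eta_1$ in Lemma \ref{lem:stab}, and put $U=\bigcup_{\tau\ge0}\Psi_\tau U_{\eta_0}\subset U_{\eta_1}$. We call $y\in U$ \textbf{quadratic} if $q(y)\ge p(y)$.

\begin{Corollary}\label{cor:alt}
Let $y'$ lie above $y\in U$, and let $k=r(y')/r(y)$.
\begin{enumerate}[(a)]
\item If $y$ is quadratic and $k\ge2$, then $y'$ is quadratic and $q(y')\ge k^{-1/10}q(y)$.
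\item If $y'$ is not quadratic, then $p(y')\le Ck^{-1/2}(p+q)(y)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
If $y$ is quadratic and $2\le k\le4$, then \eqref{eq:rec} gives $q(y')\ge0.98\,q(y)$ and $p(y')\le0.52\,q(y)$. Iteration proves (a). In (b), part (a) shows that no point between $y$ and $y'$ with $r\le r(y')/2$ is quadratic. So each doubling of $r$ multiplies $p$ by at most $0.52$.
\end{proof}

\section{Geometry at Infinity}

The aim of this section is the following proposition.

\begin{Proposition}\label{prop:inf}
No reduction with $R(x_i)\to0$ is covered by $\Per$. If one such reduction is spherical, then $R\to0$ at infinity and all reductions are spherical. If there is a quadratic point, then $R\to0$ at infinity.
\end{Proposition}

\subsection{Comparing flow lines}

\begin{Lemma}\label{lem:merge}
Suppose that a quadratic point exists. Let $w_i\in U$ tend to infinity and have no neck subsequence. Along a subsequence, there are non-quadratic points $w_i'$ above $w_i$ with
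\[
r(w_i')/r(w_i)\to\infty,\qquad p(w_i')\ge c\,r(w_i')^{-1/10}.
\]
\end{Lemma}
\begin{proof}
Let $\gamma$ be the set of points above a quadratic point, and put $\omega(w)=\dist(w,\gamma)/r(w)$.

First let $w_i'$ be any points above $w_i$ with $\omega(w_i')$ bounded, and let $y_i\in\gamma$ be nearest to $w_i'$. The flow time from $w_i$ to $w_i'$ is at most $2v(w_i')$, so $w_i'\to\infty$. If $y_i$ stayed bounded, then $r(w_i')\to\infty$, and Theorem \ref{thm:cpt}(b) would give $R(y_i)\to0$, which is absurd. Hence $y_i\to\infty$, and $y_i$ is a neck sequence. Since $r$ is Lipschitz, $r(y_i)\le Cr(w_i')$. So $R(w_i')\to0$, and every limit based at $w_i'$ contains a zero of $F$. Thus $w_i'$ is a neck sequence too.

In particular, $\omega(w_i)\to\infty$. By Lemma \ref{lem:stab}(c), we can choose $w_i'$ above $w_i$ with $\omega(w_i')=C_0+10$. Then $r(w_i')/r(w_i)\to\infty$, since otherwise $w_i$ would have a neck subsequence.

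Apply Proposition \ref{prop:mode} at $y_i$. These points are quadratic by Corollary \ref{cor:alt}(a), so $|a|\ge|b|$. A minimal geodesic from $y_i$ to $w_i'$ starts orthogonally to $\nabla f$. Its limit in $\mathcal C$ therefore ends at a point with $u=0$ and $|z|\ge10-\pi\sqrt2>3$. Consequently
\[
\lim p(w_i')/\delta_i\ge|az+b_1|\ge2|a|,\qquad \lim q(w_i')/\delta_i=\lim q(y_i)/\delta_i=|a|>0.
\]
So $w_i'$ is not quadratic, and $p(w_i')\ge q(y_i)\ge c\,r(y_i)^{-1/10}$. Since $r(y_i)/r(w_i')\to1$, the lemma follows.
\end{proof}

\subsection{Compact reductions and curvature decay}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
\emph{Perelman's solution.} On the equator of $\Per$ we have $\nabla R=0$ by symmetry. The equator becomes cylindrical as $t\to-\infty$ \cite{ABDS22}. If $\Per$ covered a reduction, there would thus be points $w_i$ with
\[
R(w_i)\to0,\qquad p(w_i)\to0,\qquad \lim F(w_i)\in(-\eta_0,0).
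\]
By the second inequality in \eqref{eq:rec}, $w_i$ is quadratic for large $i$. Lemma \ref{lem:merge} then contradicts Corollary \ref{cor:alt}(a).

\emph{Spherical reductions.} Let $\xi(x)=\sup_{B(x,r(x))}|F+\frac13|$. This quantity vanishes on $(\IS^3/\Gamma)\times\IR$. It has a positive lower bound $2c_0$ on the products of noncompact $\kappa$-solutions with $\IR$. By the previous step and Theorems \ref{thm:3d} and \ref{thm:cpt}, there is $\eps>0$ such that $\xi\ne c_0$ on $\{R<\eps\}$, and $\langle\nabla f,\nabla v\rangle\ge\frac12$ on $V=\{R<\eps,\ \xi<c_0\}$. Hence $\Psi_\tau V\subset V$ for $\tau\ge0$.

If a spherical reduction occurs, $V$ contains a compact component $\Sigma$ of a level set of $f$. The points above $\Sigma$ form a closed subset $\Sigma\times[0,\infty)$ of $M$, contained in $V$, on which $v\to\infty$. Its complement is bounded because $M$ has one end. This proves the second assertion.

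\emph{Quadratic points.} Suppose that $x_i\to\infty$ and $R(x_i)\ge c$. By the two steps above, all reductions along sequences with $R\to0$ are noncompact, so they contain points with $|F|<\eta_0$. By compactness, every point $x$ with $R(x)$ small is then within distance $Cr(x)$ of $U$. Lemma \ref{lem:dense} gives $w_i\in U$ at bounded distance from $x_i$, and $r(w_i)$ is bounded. If there were a quadratic point, Lemma \ref{lem:merge} and Corollary \ref{cor:alt}(b) would give
\[
c\,r(w_i')^{-1/10}\le p(w_i')\le C\,r(w_i')^{-1/2},\qquad r(w_i')\to\infty.
\]
This is impossible.
\end{proof}

\section{Growth of the Potential Function}\label{sec:growth}

\noindent\textbf{Background assumption:} In this section, $R$ does not tend to zero at infinity.

\begin{Proposition}\label{prop:growth}
Every sequence with $R\to0$ is a neck sequence. There is a constant $\sigma\ge1$ such that, uniformly as $R\to0$,
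\begin{equation}\label{eq:slope}
|\nabla v|=\sigma+O(R^{1/4}),\qquad \langle\nabla f,\nabla v\rangle=1+O(R^{3/4}),\qquad \nabla^2v=O(R^{3/4}).
\end{equation}
If $\sigma>1$, then $f$ is unbounded below. If $\sigma=1$, then $f-v+\log v$ is bounded on $M$. In neither case is $f$ proper.
\end{Proposition}

By Proposition \ref{prop:inf}, there are no quadratic points. So in Proposition \ref{prop:mode} we have $|a|\le|b|/\sqrt{|t|}$ for all $t\le-1$, that is, $a=0$. Along any neck sequence we may therefore take $\delta_i=p(y_i)$, and
\begin{equation}\label{eq:p}
p/p(y_i)\to|t|^{-1/2}\quad\text{locally uniformly.}
\end{equation}

\begin{Lemma}\label{lem:second}
Along any neck sequence, $F$, $\nabla^2v$, $A^\circ$ and $E$ are $O(\delta^{3/2})$.
\end{Lemma}
\begin{proof}
Let $Z=|F|+|\nabla^2v|+r|A^\circ|$. For small $\eta$, we have $Z\le Cp$ and $p\ge1/(2r)$ on $U_\eta$. By \eqref{eq:alg}, \eqref{eq:evol} and interior estimates, it suffices to prove $Z\le Cp^{3/2}$ on $U_\eta$.

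If this fails, the finite numbers
\[
K_i=\sup_{U_\eta}\frac{Z}{i^{-1}p^{1/2}+p^{3/2}}
\]
tend to infinity. Choose $y_i$ realizing half of $K_i$, and put $Z_i=Z(y_i)$. Since $Z\le Cp$, we have $p(y_i)\to0$. So $y_i$ is a neck sequence, and $\delta_i^2=o(Z_i)$. By \eqref{eq:p}, $\limsup Z/Z_i\le2|t|^{-1/4}$. Hence $F$, $A^\circ$ and $\nabla^2v$, divided by $Z_i$, subconverge smoothly to exact solutions of \eqref{eq:evol} on $\mathcal C$.

The limit of $F/Z_i$ vanishes by the maximum principle. The limit of $A^\circ/Z_i$ vanishes by Lemma \ref{lem:liou}, since $\tr(PA^\circ)=0$. By the same lemma, the limit $H$ of $\nabla^2v/Z_i$ is $P$ times a function that is constant on spheres. Modulo $O(\delta^2)$,
\[
\tfrac R2P\nabla v\equiv\Ric(\nabla v)=\Div\nabla^2v-\nabla\Delta v,\qquad \tr(P\nabla^2v)\equiv\Div(P\nabla v).
\]
So $P\nabla v/Z_i$ converges to a field tangent to the spheres, with divergence $\tr H$. Integrating over the spheres gives $H=0$. This contradicts $Z(y_i)/Z_i=1$.
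\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
By \eqref{eq:Lv} and Lemma \ref{lem:second}, on $U_\eta$ with $\eta$ small,
\[
|\nabla_{\nabla f}\nabla v|=|\nabla Lv-\Delta\nabla v|\le Cp^{3/2}/r,\qquad\text{so}\qquad \big|\nabla_{\nabla f}\log|\nabla v|\big|\le Cp^{1/2}/v .
\]
Shrink $\eta$ and integrate upward from $y\in U_\eta$, using Lemma \ref{lem:stab}(a) and Corollary \ref{cor:alt}(b). We find that $|\nabla v|$ has a limit $\sigma$ along the flow line, and
\[
\big|\log(|\nabla v|(y)/\sigma)\big|\le Cp(y)^{1/2}.
\]
By Lemma \ref{lem:stab}(c) and \eqref{eq:p}, $\sigma$ is independent of $y$. Hence $|F|\le Cp\le C/r$ on $U_\eta$.

This excludes $\Bry$ as a reduction with $R(x_i)\to0$, since $\Bry$ contains points with $|F|=\eta/2$. Compact reductions are excluded by Proposition \ref{prop:inf}. So every sequence with $R\to0$ is a neck sequence. In the unscaled metric, Lemma \ref{lem:second} and \eqref{eq:bianchi} now read
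\begin{equation}\label{eq:unscaled}
F,\ \nabla^2v=O(R^{3/4}),\qquad A^\circ,\ h-R\,e(v)=O(R^{5/4}),\qquad E,\ \Rm-\Rm_P=O(R^{7/4}).
\end{equation}
Each derivative gains a factor $R^{1/2}$. Since $\langle\nabla f,\nabla v\rangle=Lv-\Delta v$, we obtain \eqref{eq:slope} and $\sigma\ge1$.

Suppose that $\sigma>1$, and fix $k\in(\sigma^{-2},1)$. Where $v$ is large, the flow of $k\nabla v-\nabla f$ increases $v$ and decreases $f$ at definite rates. So $f$ is unbounded below.

For the rest of the proof, let $\sigma=1$.

\medskip\noindent\textbf{Claim 1:} Let $k>0$. Suppose that $\varphi\to0$ as $R\to0$, and that $L\varphi\ge-CR^{k+1}$ wherever $\varphi>0$ and $R$ is small. Then $\varphi\le C'R^k$ for small $R$.

\begin{proof}[Proof of Claim 1]
By \eqref{eq:Lv} and \eqref{eq:slope}, $LR^k=-(k+o(1))R^{k+1}$. Choose $v_1$ large and then $C'$ large. The function $\psi=\varphi-C'R^k$ is then negative on $\{v_1\le v\le2v_1\}$, and $L\psi\ge R^{k+1}$ where $v\ge v_1$ and $\psi>0$. If $\psi$ had a positive supremum on $\{v\ge v_1\}$, then $R$ would be bounded below along an Omori--Yau sequence. This is a contradiction.
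\end{proof}

\noindent\textbf{Claim 2:} $F=-R+O(R^{9/8})$.

\begin{proof}[Proof of Claim 2]
The equations for $\Ric$ and $R$ give
\begin{equation}\label{eq:LF}
LF=4\Big|\nabla\frac{\Ric}R\Big|^2-2\langle\nabla\log R,\nabla F\rangle-\frac8{R^3}\Big(R\langle\Rm(\Ric),\Ric\rangle-|{\Ric}|^4\Big).
\end{equation}
By \eqref{eq:slope}, $|\nabla v-\nabla f|=O(R^{1/8})$. Since $e(f)=O(R)$, \eqref{eq:unscaled} gives $\nabla e=O(R^{9/8})$. Together with $\nabla^2f=\frac R2P+E$, this yields $|\nabla P|^2=R^2+O(R^{17/8})$. So the first term of \eqref{eq:LF} is $R^2+O(R^{17/8})$. The second is $O(R^{9/4})$.

For the third, let $\lambda_1\le\dots\le\lambda_4$ be the Ricci eigenvalues, and let $K_{jk}$ be the sectional curvatures of an eigenframe. Then $K_{34}=\frac R2-\lambda_1-\lambda_2+K_{12}$. Expanding $\sum_{j\ne k}K_{jk}\lambda_j\lambda_k$ with \eqref{eq:unscaled} shows that the third term equals
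\[
-4K_{12}+O(R^{5/2})=-4\sec(e,\nabla f)+O(R^{5/2}).
\]
Now $\langle\Rm(e,\nabla f)\nabla f,e\rangle=(\nabla_e\Ric)(\nabla f,e)-(\nabla_{\nabla f}\Ric)(e,e)$. The part $\frac R2P$ of $\Ric$ contributes nothing, because $P$ annihilates both $e$ and $\nabla f$. So this curvature is $O(|\nabla E|)=O(R^{9/4})$.

Since $LR=-R^2(1+F)$, we conclude that $L(F+R)=O(R^{17/8})$. Apply Claim 1 to $\pm(F+R)$.
\end{proof}

Put $G=f-v+\log v$. Claim 2 and \eqref{eq:Lv} give $Lv=1+R+O(R^{9/8})$, and hence $LG=O(R^{9/8})$. For $T=LG$ and for $T=\nabla G$, all the quantities $r^j|\nabla^jT|$ are bounded. Interpolation on balls of radius $cr$ therefore bounds $r|\nabla T|$ with an arbitrarily small loss in the exponent. In particular, $|\nabla LG|=O(R^{8/5})$.

We have $L|\nabla G|\ge-|\nabla LG|$, and $|\nabla G|\to0$ as $R\to0$. So Claim 1 gives $|\nabla G|=O(R^{3/5})$. Interpolating again, $\nabla^2G=O(R^{21/20})$. Therefore
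\[
\langle\nabla f,\nabla G\rangle=LG-\Delta G=O(v^{-21/20}).
\]
Thus $G$ converges along each upward flow line, with an error $O(v^{-1/20})$ that is uniform in the flow line. The limits agree, by Lemma \ref{lem:stab}(c) and because $r|\nabla G|\to0$. So $G$ is bounded where $v$ is large, and hence on $M$ by Lemma \ref{lem:dense}. In particular, $f$ is bounded on a noncompact set $\{R\ge c\}$.
\end{proof}

\begin{Corollary}\label{cor:limit}
For large $v_0$, the hypersurface $\Sigma=\{v=v_0\}$ is connected and noncompact, and $\{v\le v_0\}$ lies within bounded distance of it. Any unscaled pointed limit along a sequence with $R(x_i)\ge c$ satisfies the assumptions of this section, with the same $\sigma$.
\end{Corollary}
\begin{proof}
The flow of $\nabla f$ identifies $\{v\ge v_0\}$ with $\Sigma\times[0,\infty)$. This set is connected by Lemma \ref{lem:stab}(b),(c). The distance bound is Lemma \ref{lem:dense}, and it shows that $\Sigma$ is noncompact. So $\Sigma$ meets $\partial B(x_i,s)$ for every $s\ge C$. Hence $\{v=v_0\}$ is unbounded in the limit. The curvature bound, the entropy bound and \eqref{eq:slope} pass to the limit.
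\end{proof}

\section{Splitting under Nonnegative Ricci Curvature}

\begin{Theorem}\label{thm:split}
If $\Ric\ge0$ and $R$ does not tend to zero at infinity, then $(M,g)$ is isometric to $\Bry\times\IR$ up to scaling.
\end{Theorem}

It suffices to find a line. Indeed, the Cheeger--Gromoll theorem then splits off a nonflat noncollapsed three-dimensional steady soliton, which is $\Bry$ by \cite{Bre13}. On such a product, $f$ is the sum of the Bryant potential $f_B$ and an affine function on $\IR$, and $R+|\nabla f_B|^2=\max R$. Since $\nabla v$ is parallel to $\nabla f_B$, \eqref{eq:slope} gives
\begin{equation}\label{eq:tip}
\max R=\sigma^{-2}\qquad\text{on }\Bry\times\IR.
\end{equation}
The next lemma uses an idea from \cite[Section 9]{CDM22}.

\begin{Lemma}\label{lem:line}
If $\Ric\ge0$ and $R$ attains its maximum at a point $x$ with $\nabla f(x)\ne0$, then the flow line through $x$ is a line.
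\end{Lemma}
\begin{proof}
We have $\frac d{dt}R(\Phi_tx)=2\Ric(\nabla f,\nabla f)\ge0$. So $R(\Phi_tx)$ is constant for $t\ge0$, and then for all $t$ because solitons are real analytic. Thus $|\nabla f|$ equals a constant $\beta>0$ on the flow line. Let $x_1$ lie above $x_2$ on it, at arclength $s$. By convexity of $f$, $\beta s=f(x_1)-f(x_2)\le\beta\,d(x_1,x_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
\textbf{Case 1: $\sigma>1$.} Here $f$ is convex and unbounded below, so it has no critical points. Let $\Sigma$ be as in Corollary \ref{cor:limit}. By \eqref{eq:slope}, $|\nabla^\Sigma f|^2$ is close to $1-\sigma^{-2}>0$. Hence $\Sigma\cong\Sigma_0\times\IR$, with $f$ as the projection and $\Sigma_0$ connected. Along neck sequences, $(f-f(y_i))/r_i$ and $(v-v(y_i))/r_i$ converge to independent linear functions on the factor $\IR^2$. So $\Sigma_0$ is compact if $v_0$ is large.

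It follows that $f$ maps $\{v\le v_0\}$ onto $\IR$, and that preimages of compact sets under this map are compact. Thus $m(s)=\max_{\{f=s\}}R$ exists and is at least $1/v_0$. Along $\Phi_t$ starting from a maximum point, $R$ is nondecreasing and $f\to-\infty$. So $m$ is nonincreasing.

Take unscaled limits at maximum points as $s\to\pm\infty$. In each limit, $R$ attains its maximum $m(\pm\infty)$. By Corollary \ref{cor:limit}, each limit has the same $\sigma>1$ and hence no critical point. Lemma \ref{lem:line} and \eqref{eq:tip} give $m(\pm\infty)=\sigma^{-2}$. So $m$ is constant, and Lemma \ref{lem:line} applies to $M$ itself.

\medskip\noindent\textbf{Case 2: $\sigma=1$.} Here $f-v+\log v$ is bounded. Fix $o\in M$, and take it to be a critical point if there is one. Minimal geodesics from $o$ to distant points of $\{R\ge c\}$ subconverge to a ray $\gamma$. By convexity, $f$ is bounded on $\gamma$, and so is $v$. An unscaled limit along $\gamma$ contains a line. It is therefore $\Bry\times\IR$, with $f$ constant along the second factor.

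Suppose that $f$ has no critical point. By convexity, $f$ ranges over $(\inf f,\infty)$ on every flow line. So the inclusion $\{f=s\}\subset M$ is a homotopy equivalence for large $s$. For such $s$, the image of $P$ is a plane bundle over $\{f=s\}$. Far out along $\gamma$, this level set contains a sphere close to a round orbit in $\Bry\times\IR$. On that sphere the bundle is isomorphic to $T\IS^2$. The sphere bounds a ball in $M$, so it is null-homotopic in $\{f=s\}$. Then $T\IS^2$ would be trivial, a contradiction.

So $o$ is a minimum point, and $f$ is constant on $\gamma$. The critical set $\mathcal C_f$ is closed and totally convex. It is thus a totally geodesic submanifold, possibly with boundary \cite{CG72}. By analyticity, a geodesic that spends an interval in $\mathcal C_f$ stays there, so the boundary is empty. The tensor $\Ric=\nabla^2f$ vanishes on $T\mathcal C_f$, and it has rank at least three far out on $\gamma$. Hence $\mathcal C_f$ is a connected, noncompact, totally convex curve without boundary, that is, a line.
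\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) follows from Proposition \ref{prop:growth} and Theorem \ref{thm:cpt}(b).

For (b), assume \eqref{eq:cond} and let $x_i\to\infty$. If $R(x_i)\to0$ along a subsequence, use Theorem \ref{thm:cpt}(b). Otherwise $R(x_i)\ge c$. An unscaled limit then has $\Ric\ge0$, and its scalar curvature does not decay, by Corollary \ref{cor:limit}. By Theorem \ref{thm:split} it is $\Bry\times\IR$. The canonical flows converge as well.

Conversely, complete three-dimensional ancient flows have $\sec\ge0$ \cite{Che09}. Since $R\le1$, dimension reduction implies \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
A reduction with $R(x_i)\ge c$ is a nonflat noncollapsed steady soliton, hence $\Bry$. When $R(x_i)\to0$, existence and the list follow from Theorems \ref{thm:3d} and \ref{thm:cpt} and Proposition \ref{prop:inf}.

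Now let the tangent flow at infinity be $\IS^2\times\IR^2$. Convergence to it is smooth \cite[Theorem 2.5]{Bam20c}, so $\IS^2\times\IR$ is a reduction. By Proposition \ref{prop:inf}, no reduction is spherical. Also, $\mu_\infty$ is the entropy of $\IS^2\times\IR^2$. The Nash entropy of a $\mathbb Z_2$-quotient tends to $\mu_\infty-\log2$ at large scales, so no such quotient is a limit.
\end{proof}

\appendix
\section{A Compactness Theorem without a Curvature Sign}

We prove Theorem \ref{thm:cpt}. Bamler's estimates supply complete limits at almost every time. After that, the argument follows Perelman \cite[Sections 11, 12]{Per02}. The bound $|{\Rm}|\le CR$ for steady singularity models is due to \cite{CMZ21b}. A related result for four-dimensional shrinkers appears in \cite{LZ26}. Bamler's theory applies to complete flows of bounded curvature by \cite[Appendix A]{Bam21}.

Let
\[
\rho(x)=\sup\{s:|{\Rm}|\le s^{-2}\text{ on }B(x,s)\}.
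\]
This function is $1$-Lipschitz and bounded below. Noncollapsing, together with forward and backward pseudolocality (\cite[10.3]{Per02}, \cite[Section 2]{Bam20c}), gives $|{\Rm}|\le C\rho(x)^{-2}$ on $B(x,c\rho(x))\times[-c\rho(x)^2,c\rho(x)^2]$. Consequently,
\begin{equation}\label{eq:pseudo}
|\nabla^k\Rm|\le C_k\rho^{-2-k},\qquad c\rho(x)\le\rho(\Phi_tx)\le C\rho(x)\quad\text{for }|t|\le c\rho(x)^2.
\end{equation}
We also use Bamler's integral bound on $P^*$-parabolic balls (\cite[Section 2]{Bam20c}; see also \cite{FL25}):
\begin{equation}\label{eq:Lp}
\iint_{P^*(x,0;s)}\rho^{-7/2}\,dg_t\,dt\le Cs^{5/2}.
\end{equation}

\begin{Lemma}\label{lem:good}
Suppose that $s_i=\rho(x_i)\to\infty$, and rescale the flows by $s_i$. For almost every $t\in(-c,0)$, a subsequence of the time-$t$ slices based at $x_i$ converges smoothly to a complete product $N^3\times\IR$.
\end{Lemma}
\begin{proof}
By \cite[Proposition 9.5]{Bam20a}, $B_t(x_i,j)\times\{t\}\subset P^*(x_i,0;j+C)$ for $t\in(-c,0)$. Sum \eqref{eq:Lp} over $j\in\mathbb N$ with rapidly decreasing weights and apply Fatou's lemma. For almost every $t$, this gives a subsequence along which $\int_{B_t(x_i,j)}\rho^{-7/2}\le C(j,t)$ for all $j$.

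Suppose that $\rho=\eps$ at a point of $B_t(x_i,j)$, where $\eps$ is small and fixed. Follow $\nabla f$ from this point for unit rescaled length. This corresponds to a rescaled time shift $O(1/s_i)$. By \eqref{eq:pseudo}, $\rho$ stays comparable to $\eps$ along the arc when $i$ is large. The $1$-Lipschitz function $f/s_i$ increases along the arc at a rate close to one. So there are $c/\eps$ disjoint balls of radius $c\eps$ centered on it, and $C(j+2,t)\ge c\eps^{-1/2}$.

By continuity of $\rho$, it follows that $\rho$ is bounded below on each $B_t(x_i,j)$. Hence the slices subconverge. The functions $(f_t-f_t(x_i))/s_i$, where $f_t=f\circ\Phi_t$, have Hessian $\Ric/s_i\to0$, and the norms of their gradients tend to one. So the limit splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}(a)]
By \eqref{eq:pseudo}, it suffices to exclude $\rho(x_i)^2R(x_i)\to0$. If $\rho(x_i)$ is bounded, an unscaled limit has $R=0$ by the strong maximum principle. Then $\nabla^2f=\Ric=0$ and $|\nabla f|=1$. So the limit splits and is flat, which contradicts the bound on $\rho(x_i)$.

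If $\rho(x_i)\to\infty$, use Lemma \ref{lem:good}. Apply the strong maximum principle in the local limit flows given by \eqref{eq:pseudo}, first at $(x_i,0)$ and then along the time-$t$ slice. It shows that $N\times\IR$ is Ricci-flat, hence flat. This contradicts the upper bound for $\rho(\Phi_tx)$ in \eqref{eq:pseudo}.
\end{proof}

\begin{Lemma}\label{lem:pinch}
$\liminf_{R\to0}\lambda_{\min}(\Rm)/R\ge0$.
\end{Lemma}
\begin{proof}
Suppose that the lower limit is $-\beta<0$. Rescale along a sequence realizing it. By part (a), we get a local limit flow, and its curvature annihilates the parallel field $\lim r_i\nabla f$. Let $\lambda\ge\mu\ge\nu$ be the curvature eigenvalues of the three-dimensional factor, normalized so that $R=\lambda+\mu+\nu$. Then $\nu+\beta R\ge0$, with equality at the base point. There, as in the Hamilton--Ivey estimate, the reaction term for $\nu+\beta R$ is
\[
R^{-1}\big(\lambda^2(\mu-\nu)+\mu^2(\lambda-\nu)\big).
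\]
It is positive because $\nu<0<\lambda$. This contradicts the maximum principle.
\end{proof}

Let $\mathcal M$ be the class of complete nonflat $N^3$ such that $N\times\IR$ is a smooth pointed limit of $(M,s_i^{-2}g)$ with $s_i\to\infty$. This class is closed under scaling and under complete nonflat smooth limits. Its members are uniformly noncollapsed, have $\sec\ge0$ and $R>0$, and satisfy Theorem \ref{thm:cpt}(a). Locally they are slices of Ricci flows with $\Rm\ge0$.

\begin{Lemma}\label{lem:class}
Each $N\in\mathcal M$ has bounded curvature. If $w\in N$ and $|B(w,1)|\ge\theta>0$, then $R(w)\le C(\theta)$.
\end{Lemma}
\begin{proof}
First, if $\Sigma^2\times\IR\in\mathcal M$, then $\Sigma$ is compact. Otherwise, since $r$ is Lipschitz, $\Sigma$ would contain infinitely many disjoint balls $B(y,cr(y))$. Each has total curvature at least $c$, contrary to the Cohn-Vossen inequality.

Suppose that $R$ is unbounded on $N$. Point picking and splitting at infinity give necks in $N$ modeled on some $\Sigma\times\IR\in\mathcal M$, whose radii tend to zero. The Sharafutdinov retraction rules this out; see \cite[Section 46]{KL08}. That argument uses only the compactness of the cross-section.

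Suppose that the second assertion fails. Point picking and volume comparison give $N\in\mathcal M$ with Euclidean volume growth. Let $d$ be the distance from a fixed point. If $Rd^2$ is unbounded, splitting at infinity gives $\Sigma\times\IR\in\mathcal M$ with Euclidean volume growth, although $\Sigma$ is compact. Otherwise $c\le Rd^2\le C$ at infinity, the lower bound coming from $|\nabla r|\le C$. The asymptotic cone is then smooth and nonflat away from its vertex. It is locally a slice of a Ricci flow with $\Rm\ge0$, which contradicts Hamilton's strong maximum principle as in \cite[11.4]{Per02}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpt}(b)]
Rescale so that $R(x_i,0)=1$.

\emph{Bounded curvature at bounded distance.} Suppose that $R$ is unbounded on the balls $B_0(x_i,j)$. Fix a large $Q$, and let $w_i$ be a point nearest to $x_i$ with $R=Q$. Apply Lemma \ref{lem:good} at a time $t\in(-c/Q,0)$. By part (a), the limit $N\in\mathcal M$ contains points $x,w$ with $d(x,w)\le2j$, $R(x)\le2$ and $R(w)\ge Q/2$. Noncollapsing at $x$ and volume comparison give $|B(w,1)|\ge\theta(j)$. Lemma \ref{lem:class} then bounds $Q$, a contradiction. So the slices at time $0$ subconverge to $N_0\times\IR$ with $N_0\in\mathcal M$.

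\emph{Backward extension.} The curvature of $N_0$ is bounded, and $|\partial_tv|\le C$. So the flows subconverge on a maximal interval $(-T,0]$, with $T>0$, to a complete flow with $\Rm\ge0$ and bounded curvature on compact time intervals. Suppose that $T<\infty$. Hamilton's Harnack inequality gives $R\le C/(t+T)$. By \cite[Lemma 8.3(a)]{Per02} and Laplacian comparison,
\[
\Box\Big(R+\sqrt{1+d_t(\bar x,\cdot)^2}\Big)\ge-\frac{C}{\sqrt{t+T}}
\]
in the barrier sense. The right side is integrable. By the minimum principle, each slice therefore has a point with $R\le C$ within distance $C$ of $\bar x$.

Bounded curvature at bounded distance now bounds $R(\bar x,t)$ on $(-T,0]$. Since $|\partial_tv|\le C$, the numbers $R(x_i,-T)$ are bounded as well. So the slices at time $-T$ subconverge to a complete limit, whose curvature is bounded by Lemma \ref{lem:class}. The convergence then extends past $-T$, a contradiction.

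Thus the limit is ancient, and its curvature is bounded by the Harnack inequality. The fields $r_i\nabla f$ converge to a unit field that is parallel in space and time. So the limit is the product of $\IR$ with a $\kappa$-solution. Finally, $|\partial_tv|\le C$ extends the convergence forward for as long as the curvature of the limit stays bounded.
\end{proof}

\end{document}
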